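\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,url,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}

\title[Random subset sums in finite groups]
{Sharp second order asymptotics for random subset sums in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
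Let $f(N)$ be the least $n$ such that, in every abelian group of order
$N$, the subset sums of $n$ random elements cover the group with
probability at least $1/2$. We prove that
\begin{align*}
f(N)=\log_2N+\log_2\log N+O(1).
\end{align*}
Thus the upper bound found by Erd\H os and R\'enyi in 1965 is sharp up
to an additive constant for every $N$. The previous lower bound, due to
Ma and Tang, was for prime $N$ and had half of the second term.
The same formula gives the number of elements needed for all group
elements to have nearly equal numbers of representations.
The lower bound follows from a Poisson law for these numbers, valid in
an abelian group $G$ as long as their mean is at most $c\log|2G|$.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be an abelian group of order $N\ge3$, and let $a_1,\ldots,a_n$
be independent and uniform on $G$. Put
\begin{align*}
Z(x)=\left|\left\{\epsilon\in\{0,1\}^n:
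       \epsilon_1a_1+\cdots+\epsilon_na_n=x\right\}\right|,
\qquad \lambda=2^n/N,
\end{align*}
so that $\lambda$ is the average of $Z$ over $G$. How large must $n$
be before every element of $G$ is a subset sum? Let $f(G)$ be the least
$n$ for which this happens with probability at least $1/2$, and let
$f(N)$ be the maximum of $f(G)$ over the abelian groups of order $N$.
Clearly $f(G)\ge\log_2N$. Erd\H os and R\'enyi \cite{ER} proved that
\begin{align}
f(N)\le\log_2N+\log_2\log N+O(1),
\label{eq:ER}
\end{align}
and Babai and Erd\H os \cite{BE} extended this to nonabelian groups.

The bound \eqref{eq:ER} is what the coupon collector problem would
predict if the $2^n$ sums were independent. They are far from
independent, and the second term is not always needed: $d+1$ random
vectors span $\F_2^d$ with probability greater than $1/2$.
Erd\H os asked whether the second term can be reduced to
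$o(\log\log N)$ for all groups, and expected that it cannot; see
Problem~543 in \cite{Bloom}. Erd\H os and Hall \cite{EH78} ruled out
$o(\log\log\log N)$. In 2026, Ma and Tang \cite{MT} confirmed the
expectation of Erd\H os by proving that, for primes $p$,
\begin{align*}
f(p)\ge\log_2p+\left(\frac12+o(1)\right)\log_2\log p.
\end{align*}
To our knowledge this is the best earlier lower bound. It leaves the
coefficient of the second term between $1/2$ and $1$.

We determine this coefficient, with a bounded error and for every $N$.
The lower bound comes from the following Poisson law. Write
$2G=\{x+x:x\in G\}$.

\begin{theorem}\label{thm:main}
There are absolute constants $c\in(0,1)$ and $C_{\ref{thm:main}}$ with
the following property. Let $G$ be an abelian group of order $N$ with
$|2G|\ge C_{\ref{thm:main}}$, and suppose that
$1\le\lambda\le c\log|2G|$. Then, with probability at least
$1-|2G|^{-c}$,
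\begin{align}
\sum_{j\ge0}\left|\frac{|\{x\in G:Z(x)=j\}|}{N}
   -e^{-\lambda}\frac{\lambda^j}{j!}\right|\le|2G|^{-2c}.
\label{eq:main}
\end{align}
\end{theorem}

In this range $e^{-\lambda}\ge|2G|^{-c}$. The term $j=0$ therefore
shows that $(1+O(|2G|^{-c}))Ne^{-\lambda}$ elements are not subset sums.

\begin{corollary}\label{cor:cover}
For every $N\ge3$,
\begin{align*}
f(N)=\log_2N+\log_2\log N+O(1).
\end{align*}
More precisely, every abelian group $G$ of order $N$ satisfies
\begin{align}
\log_2\log(2|2G|)-O(1)\le f(G)-\log_2N\le\log_2\log N+O(1).
\label{eq:cover}
\end{align}
Moreover, if $\eta>0$ is fixed, $|2G|\to\infty$ and
$\lambda\ge(1+\eta)\log N$, then the subset sums cover $G$ with
probability tending to one.
\end{corollary}

The two sides of \eqref{eq:cover} agree up to a constant for all cyclic
groups, for all groups of odd order, and more generally whenever
$|2G|\ge N^\delta$ for a fixed $\delta>0$.

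Erd\H os and R\'enyi also asked for more than covering. For
$0<\varepsilon<1$, let $g_\varepsilon(G)$ be the least $n$ such that
$|Z(x)-\lambda|\le\varepsilon\lambda$ for all $x\in G$ with probability
at least $1/2$, and let $g_\varepsilon(N)$ be its maximum over the
abelian groups of order $N$. They showed that
$g_\varepsilon(N)\le2\log_2N+O_\varepsilon(1)$. Erd\H os and Hall
\cite{EH76} improved this to
\begin{align*}
g_\varepsilon(N)\le
\left(1+O_\varepsilon\left(\frac{\log\log\log N}{\log\log N}\right)\right)
\log_2N;
\end{align*}
see also Problem~1179 in \cite{Bloom}. The next theorem supplies an
upper bound that matches Corollary~\ref{cor:cover}. It holds in every
finite group, where $Z(x)$ counts the representations
$x=a_1^{\epsilon_1}\cdots a_n^{\epsilon_n}$.

\begin{theorem}\label{thm:uniform}
Let $G$ be any group of order $N\ge3$, let $\lambda\ge\log N$, and let
$0<\eta<1$. With probability at least $1-\eta$,
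\begin{align*}
\max_{x\in G}|Z(x)-\lambda|\le\sqrt{8\eta^{-1}\lambda\log N}.
\end{align*}
\end{theorem}

\begin{corollary}\label{cor:uniform}
For every fixed $0<\varepsilon<1$,
\begin{align*}
g_\varepsilon(N)=\log_2N+\log_2\log N+O_\varepsilon(1).
\end{align*}
The same formula holds if the maximum is taken over all groups of
order $N$.
\end{corollary}

Both corollaries remain true for a uniformly random $n$-element subset
of $G$, since for $n=O(\log N)$ the two models are at total variation
distance $O(N^{-1}\log^2N)$. We do not determine the bounded term in
$f(N)$. For cyclic groups we locate the covering threshold between
$\lambda=c\log N$ and $\lambda=(1+o(1))\log N$, and we expect the
latter to be correct.

The proof of Theorem~\ref{thm:main} takes its strategy from the recent
work of Hu, Song and Wu \cite{HSW} on the singularity of discrete random
matrices. They average a moment of growing order over random
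coefficients and sort the resulting linear relations by dimension and
density. Their moments have order about $n/\log n$, whereas ours must
have order proportional to $n$. We reach this range through a structure
theorem for linear forms that take only the values $0$ and $1$ on a
dense subset of the cube. It gives a count of relations that is sharp
enough at every density, modulo every odd prime and modulo~$4$.

\subsection{Notation}

Logarithms without a subscript are natural. We put
$[r]=\{1,\ldots,r\}$ and $t_+=\max\{t,0\}$, and $e_1,\ldots,e_r$ is
the standard basis. The indicator of an event $\mathcal E$ is
$\one_{\mathcal E}$. Let
\begin{align*}
\cQ=\{4\}\cup\{p:p\text{ is an odd prime}\}.
\end{align*}
For $R=\Z/q\Z$, we identify $g\in R^r$ with the linear form
$g(x)=\sum_ig_ix_i$. The form is \emph{Boolean} on a set if all its
values there lie in $\{0,1\}\subset R$. Implicit constants are absolute
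unless a subscript shows otherwise.

\subsection{Organization}

Section~\ref{sec:outline} describes the argument and its sources.
Section~\ref{sec:count} contains the structure theorem and the counting
estimates, which are used in Section~\ref{sec:moments} to compute the
moments of $Z$. The results stated above are proved in
Section~\ref{sec:proofs}. Appendix~\ref{sec:sieve} gives the form of
inclusion and exclusion that we need.

\section{Outline of the proof}\label{sec:outline}

\subsection{Related work}

As in \cite{EH78,MT}, we recover the distribution of $Z$ from its
binomial moments
\begin{align}
m_k=\frac1N\sum_{x\in G}\binom{Z(x)}k
\label{eq:mk}
\end{align}
by inclusion and exclusion. To detect a proportion $e^{-\lambda}$ of
missing elements, one needs these moments up to order a constant times
$\lambda$, with an error exponentially small in $\lambda$. The
available moment order thus decides the second term in $f(N)$. Order
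about $\sqrt{\log N}$ gives the coefficient $1/2$, and a bounded error
requires order $\Omega(\log N)$.

Estimates for sums with random coefficients are also central to the
inversion of randomness method of Tikhomirov \cite{Tik}. Hu, Song and
Wu \cite{HSW} sharpened that method by means of high moments. We follow
their classification of relations, but we use none of their results.

The upper bounds are much simpler and rest on known ideas.
Erd\H os and R\'enyi observed that one more random element squares the
proportion of missing elements, in expectation. For
Theorem~\ref{thm:uniform} we apply the same identity to an exponential
potential, as Jaber, Kumar and Zuckerman \cite{JKZ} did for linear
hashing.

\subsection{Moments of linear order}

Suppose for this sketch that $N$ is prime. The expectation of $m_k$ is
a sum over $k$-tuples of vectors in $\{0,1\}^n$. A linearly independent
tuple gives $k$ independent sums, and these tuples produce the Poisson
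term $\lambda^k/k!$. A tuple of rank $r=k-d$ has an extra weight $N^d$.
Its $d$ dependent vectors must be among the $W$ points of $\{0,1\}^n$
in the span of the other $r$. Up to the choice of the dependent
vectors, the relative contribution of such tuples is at most
\begin{align*}
N^d2^{-nd}\,\EE\left[\one_{\cB}W^d\right]
 =\lambda^{-d}\,\EE\left[\one_{\cB}W^d\right].
\end{align*}
Here $\cB$ is the event that a nontrivial combination of the $r$
vectors lies in $\{0,1\}^n$. It has exponentially small probability.

Since $r$ and $\lambda$ are both of order $n$, it suffices to prove
that $\EE W^d\le r^de^{\eta n}$ with $\eta$ small. The power of $r$
matters. A bound $r^{Cd}$ with $C>1$ would lose a factor
$\exp\{\Omega(n\log n)\}$, which the probability of $\cB$ cannot repay.

\subsection{Relations of every density}

The dependent vectors are given by $d$ linear forms in $r$ variables,
all of which must be Boolean on each of the $n$ columns. If they are
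simultaneously Boolean on a proportion $2^{-u}$ of the cube, this has
probability about $2^{-un}$. We therefore have to count the systems of
forms with dimension $d$ and density loss $u$.

Over the reals, Theorem~3.1 and Proposition~3.4 of \cite{HSW} give
bounds of the shapes
\begin{align*}
\exp\{d\log(k+1)+O(ku^24^u)\}
\qquad\text{and}\qquad
\exp\{O(d\log(d+1)+ku)\}.
\end{align*}
When $k$ is proportional to $n$, the first suffices for bounded $u$
and the second for $u\ge C\log n$. Neither covers the range in between.
Proposition~\ref{prop:count} gives
\begin{align*}
\exp\{d\log r+O(ku)\}
\end{align*}
for all $u\ge1$. The reason is that, modulo a submodule with $O(u)$
generators, each form depends on a single coordinate. A related result
is the theorem of Kupavskii and Weltge \cite{KW}, which implies that at
most $(r+1)2^u$ real forms are Boolean on a spanning subset of
$\{0,1\}^r$ of density $2^{-u}$. We need a statement modulo $q$, in
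which the subset is not fixed in advance.

For a general group, the Smith normal form reduces the problem to
relations modulo $4$, modulo odd primes, and modulo $2$. The structure
theorem fails modulo $2$, where every form is Boolean. However, a
relation that holds only modulo $2$ has weight $N/|2G|$ in place of
$N$. This is how $|2G|$ enters Theorem~\ref{thm:main}.

\section{Counting Boolean linear forms}\label{sec:count}

In this section $R=\Z/q\Z$. For a set of forms $\Theta\subset R^r$,
define
\begin{align*}
S(\Theta)=\{x\in\{0,1\}^r:g(x)\in\{0,1\}\text{ for all }g\in\Theta\},
\qquad \rho(\Theta)=2^{-r}|S(\Theta)|.
\end{align*}
We will use the observation of Odlyzko \cite{Odlyzko} that, over any
field, a subspace $U$ of $m$-dimensional coordinate space satisfies
\begin{align}
|U\cap\{0,1\}^m|\le2^{\dim U}.
\label{eq:odlyzko}
\end{align}
This holds because some $\dim U$ coordinates determine each point of $U$.

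\subsection{The structure theorem}

\begin{theorem}\label{thm:structure}
There is an absolute constant $C_{\ref{thm:structure}}\ge1$ such that
the following holds for $q\in\cQ$ and $r,u\ge1$. If $\Theta\subset R^r$
and $\rho(\Theta)\ge2^{-u}$, then there is a submodule $V\subset R^r$
with at most $C_{\ref{thm:structure}}u$ generators such that
\begin{align*}
\Theta\subset\bigcup_{i=1}^r(V+Re_i).
\end{align*}
If $q$ is prime, the generators can be chosen from
$\Theta\cup\{e_1,\ldots,e_r\}$.
\end{theorem}

The proof needs three lemmas. The first deals with two coordinates.

\begin{lemma}\label{lem:two}
Let $q\ge3$, $\alpha,\beta\in R\setminus\{0\}$ and $\gamma\in R$.
At most three points $(x,y)\in\{0,1\}^2$ satisfy
$\alpha x+\beta y\in\{\gamma,\gamma+1\}$.
\end{lemma}

\begin{proof}
If all four do, then $\{\gamma,\gamma+1\}=\{0,\alpha\}=\{0,\beta\}$.
Hence $\alpha=\beta=\pm1$. The remaining value $2\alpha$ then differs
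from both $0$ and $\alpha$, a contradiction.
\end{proof}

The second is a version of the inequality of Hal\'asz \cite{Halasz};
compare \cite{FJZ}. Fix an integer $\ell\ge1$ with
$\int_0^1|\cos\pi t|^\ell\,dt\le1/15$.

\begin{lemma}\label{lem:halasz}
Let $q\ge3$. Suppose that $A\in R^{j\times r}$ has $\ell$ disjoint sets
of $j$ columns, each forming an invertible matrix. If $x$ is uniform on
$\{0,1\}^r$, then $\PP(Ax=y)\le(2/5)^j$ for every $y\in R^j$.
\end{lemma}

\begin{proof}
Let $A_i$ be the columns and $B_1,\ldots,B_\ell$ the given sets.
Fourier inversion on $R^j$ and H\"older's inequality give
\begin{align*}
\PP(Ax=y)
&\le q^{-j}\sum_{s\in R^j}\prod_{i=1}^r
      \left|\cos\frac{\pi\langle s,A_i\rangle}q\right|
\le\prod_{b=1}^\ell\left(q^{-j}\sum_{s\in R^j}\prod_{i\in B_b}
      \left|\cos\frac{\pi\langle s,A_i\rangle}q\right|^\ell\right)^{1/\ell}.
\end{align*}
For each $b$, the map $s\mapsto(\langle s,A_i\rangle)_{i\in B_b}$ is a
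bijection. The right side therefore equals
$(q^{-1}\sum_{s\in R}|\cos(\pi s/q)|^\ell)^j$. Comparing the terms
with $s\ne0$ to an integral bounds the inner average by
$1/q+1/15\le2/5$.
\end{proof}

The third lemma extracts a system to which such a bound applies.

\begin{lemma}\label{lem:extract}
Let $q\ge2$, $\Theta\subset R^r$ and $m\ge1$. There are $j\ge0$, forms
$g_1,\ldots,g_j\in\Theta$, and disjoint sets $B_1,\ldots,B_m\subset[r]$
of size $j$ with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item The matrix with rows $g_1,\ldots,g_j$ is invertible on each of
the column sets $B_b$.
\item Let $V$ be generated by $g_1,\ldots,g_j$ and the vectors $e_i$
with $i\in B_1\cup\cdots\cup B_m$. Every $g\in\Theta$ can be written as
$v+h$, where $v\in V$ and fewer than $m$ coordinates of $h$ are units.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a system satisfying (i) with $j$ as large as possible, and let
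$B=\bigcup_bB_b$. Fix $g\in\Theta$. For each $b$, subtract from $g$ a
combination of $g_1,\ldots,g_j$ so that the result $g^{(b)}$ vanishes
on $B_b$.

Suppose that every $g^{(b)}$ has at least $m$ unit coordinates outside
$B$. Then there are distinct $i_1,\ldots,i_m\notin B$ such that the
$i_b$th coordinate of $g^{(b)}$ is a unit. Add $g$ to the forms and
$i_b$ to $B_b$ for each $b$. After a row operation, each new square
matrix is block triangular with invertible diagonal blocks. This
contradicts the choice of $j$.

Some $g^{(b)}$ therefore has fewer than $m$ unit coordinates outside
$B$. Obtain $h$ from it by setting the coordinates in $B$ to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Write $S=S(\Theta)$. We build $V$ in three steps. Each generator that
we introduce takes at most two values on $S$. Hence, whenever $O(u)$
generators have been chosen, the pigeonhole principle gives a subset of
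$S$, of density $2^{-O(u)}$ in the cube, on which all forms in the
module they generate are constant.

\smallskip
\noindent\textit{Unit coefficients.}
Apply Lemma~\ref{lem:extract} with $m=\ell$, and call the resulting
module $V_1$. On $S$, the forms $g_1,\ldots,g_j$ take one of $2^j$
tuples of values. Lemma~\ref{lem:halasz} gives
$2^{-u}\le2^j(2/5)^j$, so $j\le4u$. Thus $V_1$ has $O(u)$ generators,
and every $g\in\Theta$ is congruent modulo $V_1$ to a form with fewer
than $\ell$ unit coordinates.

If $q$ is prime, this form has fewer than $\ell$ nonzero coordinates.
In that case we put $V_2=V_1$ and omit the next step.

\smallskip
\noindent\textit{Even coefficients when $q=4$.}
For each $g\in\Theta$, fix a decomposition
\begin{align*}
g=v_g+h'_g+2w_g,\qquad v_g\in V_1,\quad w_g\in\F_2^r,
\end{align*}
where $h'_g$ has fewer than $\ell$ nonzero coordinates. Here
$w\mapsto2w$ is the additive embedding of $\F_2^r$ in $R^r$.
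Let $S_1\subset S$ have density at least $2^{-u_1}$, with $u_1=O(u)$,
and be such that every form in $V_1$ is constant on $S_1$.

On $S_1$, the form $h'_g+2w_g$ takes values in a fixed pair of
consecutive residues modulo $4$. These two residues have different
parities, so $h'_g(x)$ determines which of them occurs. Consequently,
on $S_1$, the value $w_g(x)\in\F_2$ is a function of the coordinates of
$x$ in the support of $h'_g$.

Apply Lemma~\ref{lem:extract} over $\F_2$ to $\{w_g:g\in\Theta\}$ with
$m=2\ell$. We obtain forms $w_{g'_1},\ldots,w_{g'_{j'}}$ and $2\ell$
disjoint column sets. Let $I$ be the union of the supports of
$h'_{g'_1},\ldots,h'_{g'_{j'}}$, so that $|I|\le\ell j'$. One of the
column sets meets $I$ in at most $j'/2$ elements. The selected forms
therefore have rank at least $j'/2$ on the coordinates outside $I$.
Once the coordinates in $I$ are fixed, the values of all the selected
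forms on $S_1$ are fixed. It follows that $2^{-u_1}\le2^{-j'/2}$, and
so $j'=O(u)$.

Let $V_2$ be generated by $V_1$, the vectors
$2w_{g'_1},\ldots,2w_{g'_{j'}}$, and the vectors $e_i$ with $i$ in one
of the $2\ell$ column sets. By part (ii) of the lemma, each $2w_g$ is
congruent modulo $V_2$ to a form with fewer than $2\ell$ nonzero
coordinates.

\smallskip
\noindent\textit{Bounded supports.}
In both cases $V_2$ has $O(u)$ generators, and each $g\in\Theta$ is
congruent modulo $V_2$ to a form $h_g$ with at most $3\ell$ nonzero
coordinates. Choose $S_2\subset S$ of density at least $2^{-u_2}$, with
$u_2=O(u)$, on which all forms in $V_2$ are constant. Then there are
$\gamma_g\in R$ such that
\begin{align}
h_g(x)\in\{\gamma_g,\gamma_g+1\}\qquad(x\in S_2,\ g\in\Theta).
\label{eq:twovalues}
\end{align}

We finish with the greedy argument from the proof of Theorem~3.1 in
\cite{HSW}. Let $J$ be empty at first. As long as some $h_g$ has two
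nonzero coordinates outside $J$, select it and enlarge $J$ by its
support. For a uniform point of the cube, the conditions
\eqref{eq:twovalues} for the forms selected earlier depend only on the
coordinates in the current set $J$. Given these coordinates, the
condition for the new form holds with probability at most $3/4$, by
Lemma~\ref{lem:two}. After $t$ selections we thus have
$2^{-u_2}\le(3/4)^t$. The process stops with $|J|=O(u)$, and then each
$h_g$ has at most one nonzero coordinate outside $J$. Let $V$ be
generated by $V_2$ and the vectors $e_i$ with $i\in J$.
\end{proof}

\subsection{Counting systems of forms}

Call $\cG\subset R^r$ a \emph{candidate set} in either of two cases:
$q=4$ and $\cG=R^r$, or $q$ is an odd prime and $\cG$ consists of all
forms that are Boolean on some fixed basis of $R^r$.

\begin{proposition}\label{prop:count}
There is an absolute constant $C_{\ref{prop:count}}$ such that, for
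every candidate set $\cG\subset R^r$ and all integers $r,d,u\ge1$,
\begin{align*}
\left|\left\{(g_1,\ldots,g_d)\in\cG^d:
   \rho(\{g_1,\ldots,g_d\})\ge2^{-u}\right\}\right|
\le r^d\exp\{C_{\ref{prop:count}}(r+d)u\}.
\end{align*}
\end{proposition}

\begin{proof}
A submodule with $m$ generators contains at most $4^m$ elements of
$\cG$. This is immediate for $q=4$. For prime $q$ it follows from
\eqref{eq:odlyzko}, because $\cG$ is the image of $\{0,1\}^r$ under an
invertible linear map. In particular, $|\cG|\le4^r$.

Put $m=\lfloor C_{\ref{thm:structure}}u\rfloor$, and apply
Theorem~\ref{thm:structure} to a counted tuple. Since $0\in\cG$, we may
take exactly $m$ generators, all from $\cG\cup\{e_1,\ldots,e_r\}$.
There are at most $(4^r+r)^m\le5^{rm}$ choices for $V$. Given $V$, each
form of the tuple lies in one of the $r$ modules $V+Re_i$, and so has
at most $r4^{m+1}$ possible values. The number of tuples is at most
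$5^{rm}(r4^{m+1})^d$.
\end{proof}

\subsection{Boolean vectors in a random span}

Let $M\in\{0,1\}^{r\times n}$. Write $W_q(M)$ for the number of vectors
in $\{0,1\}^n$ that are linear combinations of the rows of $M$ modulo
$q$. Let $\cB_q(M)$ be the event that some form in
$R^r\setminus\{0,e_1,\ldots,e_r\}$ is Boolean on all columns of $M$.

\begin{proposition}\label{prop:span}
There is an absolute constant $\kappa_{\ref{prop:span}}>0$ such that the
following holds for all sufficiently large $n$, uniformly in $q\in\cQ$.
If $r,d\ge1$, $r+d\le\kappa_{\ref{prop:span}}n$, and $M$ is uniform on
$\{0,1\}^{r\times n}$, then
\begin{align*}
\PP(\cB_q(M))\le e^{-n/5},\qquad \EE W_q(M)^d\le e^{n/10}r^d.
\end{align*}
\end{proposition}

\begin{proof}
A form outside $\{0,e_1,\ldots,e_r\}$ is Boolean on a uniform point of
the cube with probability at most $3/4$. This follows from
Lemma~\ref{lem:two} if it has two nonzero coordinates, and is clear if
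it has only one. For $q=4$, a union bound gives
$\PP(\cB_q(M))\le4^r(3/4)^n$.

For prime $q$, the rows of $M$ are dependent with probability at most
$r2^{r-n}$, by \eqref{eq:odlyzko}. Otherwise some $r$ columns form a
basis of $R^r$. Fix the positions of these columns and reveal them.
Exactly $2^r$ forms are Boolean on this basis, and the other columns
are independent of it. Hence
\begin{align*}
\PP(\cB_q(M))\le r2^{r-n}+\binom nr2^r(3/4)^{n-r}.
\end{align*}
As $\log(4/3)>1/5$, the first assertion holds when
$\kappa_{\ref{prop:span}}$ is small enough.

For the second assertion, let $\cG\subset R^{r'}$ be a candidate set
with $1\le r'\le r$. Group the tuples $\mathbf g\in\cG^d$ according to
the integer $u\ge1$ for which $2^{-u}<\rho(\mathbf g)\le2^{1-u}$.
Proposition~\ref{prop:count} gives
\begin{align}
\sum_{\mathbf g\in\cG^d}\rho(\mathbf g)^{n-r}
\le r^d\sum_{u\ge1}e^{C_{\ref{prop:count}}(r+d)u}2^{-(u-1)(n-r)}
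\le2r^de^{C_{\ref{prop:count}}(r+d)},
\label{eq:sumrho}
\end{align}
provided that $\kappa_{\ref{prop:span}}$ is small. If $q=4$, then
$W_q(M)^d$ is at most the number of $d$-tuples of forms that are
Boolean on all $n$ columns. Its expectation is therefore bounded by
\eqref{eq:sumrho}.

Let $q$ be prime. If $M=0$, then $W_q(M)=1$. Otherwise $M$ has an
invertible submatrix $M_{I,J}$ with $|I|=|J|=\rank_{\F_q}M$. Every
vector counted by $W_q(M)$ is then a combination of the rows in $I$,
and its coefficient vector belongs to the candidate set defined by the
columns of $M_{I,J}$. Now fix $I,J$ with $1\le|I|=|J|\le r$, and
condition on an invertible value of $M_{I,J}$. The expected number of
$d$-tuples from this candidate set that are Boolean on the remaining
columns of the rows in $I$ is at most \eqref{eq:sumrho}. Summing over
$I$ and $J$, we obtain
\begin{align*}
\EE W_q(M)^d
\le1+2^r\sum_{j\le r}\binom nj\cdot2r^de^{C_{\ref{prop:count}}(r+d)}.
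\end{align*}
For small $\kappa_{\ref{prop:span}}$, both bounds are at most
$e^{n/10}r^d$.
\end{proof}

\section{Moments of the representation function}\label{sec:moments}

Let $G$ be abelian of order $N$, and set
\begin{align*}
L=\log_2|2G|,\qquad h=|G/2G|=N2^{-L}.
\end{align*}
When $\lambda\ge1$, we have $L\le n$ and $h\le2^{n-L}$. The aim of this
section is the following estimate for the moments \eqref{eq:mk}.

\begin{proposition}\label{prop:moments}
There is an absolute constant $\kappa_{\ref{prop:moments}}>0$ such that
the following holds when $L$ is sufficiently large. If
$1\le\lambda\le\kappa_{\ref{prop:moments}}L$, and $k,k'\ge0$ are
integers with $k+k'\le\kappa_{\ref{prop:moments}}L$, then
\begin{align*}
\left|\EE[m_km_{k'}]-\frac{\lambda^{k+k'}}{k!\,k'!}\right|\le e^{-L/100}.
\end{align*}
\end{proposition}

\subsection{The weight of a linear system}

Let $A$ be an integer matrix with $s$ rows and $m\ge s$ columns, and
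let $c_1,\ldots,c_s\ge0$ be the diagonal entries of its Smith normal
form. Define
\begin{align*}
w(A)=\prod_{i=1}^s|G/c_iG|,\qquad d_q(A)=|\{i:q\text{ divides }c_i\}|.
\end{align*}
Thus $w(A)\ge1$ and $d_2(A)=s-\rank_{\F_2}A$. Let $\cQ_G$ consist of
$4$ and the odd primes dividing $N$, and put
$D(A)=\max_{q\in\cQ_G}d_q(A)$. Each of these odd primes divides
$|2G|$, so $|\cQ_G|\le L+1$.

\begin{lemma}\label{lem:weight}
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item If $z$ is uniform on $G^m$, then $\PP(Az=0)=N^{-s}w(A)$.
\item We have $w(A)\le N^{D(A)}h^{(d_2(A)-D(A))_+}$.
\item If $q\in\cQ$ and $d_q(A)=d\ge1$, then there are $d$ rows of $A$
that are linear combinations, modulo $q$, of the other $s-d$ rows.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $UAU'$ for the Smith normal form, with $U,U'$ unimodular. These
matrices act bijectively on $G^s$ and $G^m$, so
$\PP(Az=0)=\prod_i|c_iG|^{-1}$. This is (i).

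For (ii), write $D=D(A)$ and let $G_p$ be the Sylow $p$-subgroup. For
odd $p$ dividing $N$, its contribution to $w(A)$ is at most
$|G_p|^{d_p}\le|G_p|^D$. The order of $G_2/c_iG_2$ is $1$ if $c_i$ is
odd, is $h$ if $c_i\equiv2\pmod4$, and is always at most $|G_2|$.
Since $h\le|G_2|$ and $d_4\le D$, the contribution of $G_2$ is at most
\begin{align*}
|G_2|^{d_4}h^{d_2-d_4}\le|G_2|^Dh^{(d_2-D)_+}.
\end{align*}
Multiplying over the primes proves (ii).

For (iii), let $U_0$ consist of the $d$ rows of $U$ for which $q$
divides $c_i$. Then $U_0A\equiv0\pmod q$. Since $U$ is unimodular and
$q$ is a prime power, some $d\times d$ minor of $U_0$ is a unit modulo
$q$. We can solve for the corresponding $d$ rows of $A$.
\end{proof}

For $M\in\{0,1\}^{r\times n}$, put $b(M)=r-\rank_{\F_2}M$. If $M$ is
uniform, then each row lies in the $\F_2$-span of the earlier rows with
conditional probability at most $2^{r-n}$. Hence
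\begin{align}
\EE\,t^{b(M)}\le(1+t2^{r-n})^r\qquad(t\ge1).
\label{eq:modtwo}
\end{align}

\begin{lemma}\label{lem:holder}
There is an absolute constant $\kappa_{\ref{lem:holder}}>0$ such that
the following holds when $L$ is sufficiently large and $\lambda\ge1$.
If $q\in\cQ$, $r,d\ge1$, $r+d\le\kappa_{\ref{lem:holder}}L$, and $M$ is
uniform on $\{0,1\}^{r\times n}$, then
\begin{align*}
\EE\left[h^{b(M)}\one_{\cB_q(M)}W_q(M)^d\right]\le2e^{-L/70}r^d.
\end{align*}
\end{lemma}

\begin{proof}
Take $\kappa_{\ref{lem:holder}}=\min\{1/4,\kappa_{\ref{prop:span}}/7\}$,
and set
\begin{align*}
P=1+\frac L{2n},\qquad J=\left\lceil\frac{6n}L\right\rceil\le\frac{7n}L.
\end{align*}
Then $1/P+2/J\le1$ and $h^P\le2^{n-L/2}$. By \eqref{eq:modtwo},
\begin{align*}
\EE h^{Pb(M)}\le(1+2^{-L/4})^L\le2.
\end{align*}
Also $r+Jd\le J(r+d)\le\kappa_{\ref{prop:span}}n$, so
Proposition~\ref{prop:span} applies with $Jd$ in place of $d$.
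H\"older's inequality bounds the expectation in the lemma by
\begin{align*}
2\,\PP(\cB_q(M))^{1/J}\left(\EE W_q(M)^{Jd}\right)^{1/J}
\le2e^{-n/(10J)}r^d\le2e^{-L/70}r^d.
\end{align*}
\end{proof}

\subsection{Proof of the moment estimate}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Let $s=k+k'$. The case $s=0$ is trivial, so assume $s\ge1$. Take
$\kappa_{\ref{prop:moments}}\le\kappa_{\ref{lem:holder}}$.

Let $M^*$ be uniform on $\{0,1\}^{s\times n}$. Form an $s\times(n+2)$
matrix $A$ by appending $(-1,0)$ to each of the first $k$ rows of $M^*$
and $(0,-1)$ to each of the others. Let $\cD$ be the event that the
rows of $A$ are distinct.

If $x,y$ are independent uniform elements of $G$, independent of the
$a_i$, then
\begin{align*}
\EE[m_km_{k'}]=\EE\left[\binom{Z(x)}k\binom{Z(y)}{k'}\right].
\end{align*}
After multiplication by $k!\,k'!$, the quantity in brackets counts the
values of $A$ with distinct rows that annihilate
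$(a_1,\ldots,a_n,x,y)$. Lemma~\ref{lem:weight}(i) therefore gives
\begin{align}
\EE[m_km_{k'}]=\frac{\lambda^s}{k!\,k'!}\,\EE[w(A)\one_{\cD}].
\label{eq:identity}
\end{align}
We split according to the value of $D(A)$.

\smallskip
\noindent\textit{The case $D(A)=0$.}
Here $1\le w(A)\le h^{b(M^*)}$, by Lemma~\ref{lem:weight}(ii) and the
inequality $d_2(A)\le b(M^*)$. Moreover,
$\PP(\cD^c)\le s^22^{-n}$, and \eqref{eq:modtwo} gives
$\EE h^{b(M^*)}\le(1+2^{s-L})^s$. Since $s\le L/4$, we obtain
\begin{align}
\left|\EE[w(A)\one_{\cD}]-1\right|
\le2^{-L/2}+\sum_{d\ge1}\EE\left[w(A)\one_{\cD}\one_{\{D(A)=d\}}\right]
\label{eq:split}
\end{align}
for large $L$.

\smallskip
\noindent\textit{The case $D(A)=d\ge1$.}
Suppose that $\cD$ holds. By Lemma~\ref{lem:weight}(iii), there are
$q\in\cQ_G$ and $d$ rows of $A$ that are combinations modulo $q$ of the
remaining $r=s-d$ rows. There are at most $(L+1)2^s$ choices of $q$ and
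of these row positions. Fix one choice, and let $M$ be the submatrix of
$M^*$ formed by the remaining rows.

The rows of $A$ are nonzero and distinct modulo $q$. Thus $r\ge1$, and
the coefficient vector expressing a dependent row is none of
$0,e_1,\ldots,e_r$. This vector is Boolean on the columns of $M$, so
$\cB_q(M)$ occurs. Furthermore,
\begin{align*}
d_2(A)-d=r-\rank_{\F_2}A\le b(M),
\end{align*}
and Lemma~\ref{lem:weight}(ii) gives $w(A)\le N^dh^{b(M)}$. Conditional
on $M$, the other $d$ rows of $M^*$ all lie in its row span modulo $q$
with probability $(2^{-n}W_q(M))^d$. Since $N2^{-n}=\lambda^{-1}$,
Lemma~\ref{lem:holder} yields
\begin{align}
\EE\left[w(A)\one_{\cD}\one_{\{D(A)=d\}}\right]
\le(L+1)2^{s+1}e^{-L/70}\left(\frac s\lambda\right)^d.
\label{eq:dependent}
\end{align}

\smallskip
\noindent\textit{Summation.}
We have $k!\,k'!\ge2^{-s}s!$ and
\begin{align*}
\frac1{s!}\sum_{d=0}^s\lambda^{s-d}s^d
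\le\frac{(\lambda+s)^s}{s!}\le e^{\lambda+s}.
\end{align*}
Combining \eqref{eq:identity}, \eqref{eq:split} and
\eqref{eq:dependent} now gives
\begin{align*}
\left|\EE[m_km_{k'}]-\frac{\lambda^s}{k!\,k'!}\right|
\le2(L+1)4^se^{\lambda+s}e^{-L/70}.
\end{align*}
Both $s$ and $\lambda$ are at most $\kappa_{\ref{prop:moments}}L$. If
this constant is small and $L$ is large, the right side is at most
$e^{-L/100}$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keep the notation $L=\log_2|2G|$, and set
\begin{align*}
\kappa=\min\{\kappa_{\ref{prop:moments}}/2,10^{-3}\},\qquad
K=\lfloor\kappa L\rfloor,\qquad c=\kappa/30.
\end{align*}
Then $\lambda\le cL$. We take $C_{\ref{thm:main}}$ large enough that
Proposition~\ref{prop:moments} applies and $K\ge\kappa L/2$.

For $k\le K$, use that proposition with $k'=0$ and with $k'=k$. Since
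$\lambda^k/k!\le e^\lambda$, we get
\begin{align}
\EE\left(m_k-\frac{\lambda^k}{k!}\right)^2\le3e^{\lambda-L/100}.
\label{eq:variance}
\end{align}
Let $\Delta$ denote the left side of \eqref{eq:main}. The Poisson
distribution with mean $\lambda$ has binomial moments $\lambda^k/k!$.
By Lemma~\ref{lem:sieve},
\begin{align*}
\Delta\le\sum_{k=0}^K2^k\left|m_k-\frac{\lambda^k}{k!}\right|
   +2^{K+1}\frac{\lambda^K}{K!}.
\end{align*}
The last term is at most $2(2e\lambda/K)^K\le2e^{-K}$, because
$4e^2<30$. Together with \eqref{eq:variance}, this gives
\begin{align*}
\EE\Delta\le2^{K+2}e^{\lambda/2-L/200}+2e^{-K}
\le6e^{-\kappa L/2}\le|2G|^{-3c}
\end{align*}
when $C_{\ref{thm:main}}$ is large. Markov's inequality completes the
proof.
\end{proof}

For the upper bounds, let $Z_i$ be the representation function of the
first $i$ elements, so that $Z_0$ is the indicator of the identity.
In multiplicative notation,
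\begin{align*}
Z_{i+1}(x)=Z_i(x)+Z_i(xa_{i+1}^{-1}).
\end{align*}
For $t\ge0$, put $\Phi_i(t)=N^{-1}\sum_xt^{Z_i(x)}$, with $0^0=1$.
For each $x$, the element $xa_{i+1}^{-1}$ is uniform and independent of
$a_1,\ldots,a_i$. Therefore
\begin{align}
\EE\left[\Phi_{i+1}(t)\mid a_1,\ldots,a_i\right]=\Phi_i(t)^2.
\label{eq:square}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
For $|\theta|\le1$, define
\begin{align*}
\Psi_i=2^{-i}\log\Phi_i(e^\theta)-\frac\theta N.
\end{align*}
The average of $Z_i$ is $2^i/N$, so Jensen's inequality gives
$\Psi_i\ge0$. By \eqref{eq:square} and the concavity of the logarithm,
$\EE\Psi_{i+1}\le\EE\Psi_i$. Also
\begin{align*}
\Psi_0=\log\left(1+\frac{e^\theta-1}N\right)-\frac\theta N
\le\frac{\theta^2}N.
\end{align*}
Hence $2^n\Psi_n\le2\lambda\theta^2/\eta$ with probability at least
$1-\eta/2$. Since $e^{\theta Z(x)}\le N\Phi_n(e^\theta)$, this event
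implies
\begin{align*}
\theta(Z(x)-\lambda)\le\log N+2\lambda\theta^2/\eta\qquad(x\in G).
\end{align*}
Apply this with the two values
$\theta=\pm\sqrt{\eta\log N/(2\lambda)}$, both of which lie in
$[-1,1]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cover}]
Theorem~\ref{thm:uniform} with $\eta=1/3$ shows that $Z>0$ everywhere
with probability at least $2/3$ once $\lambda\ge25\log N$. This gives
the upper bound in \eqref{eq:cover}.

If $|2G|$ is bounded, the lower bound follows from $f(G)\ge\log_2N$.
Otherwise, take the largest $n$ with $\lambda\le c\log|2G|$. Then
$\lambda\ge1$. By Theorem~\ref{thm:main}, with probability greater than
$2/3$ the proportion of missing elements is at least
$|2G|^{-c}-|2G|^{-2c}>0$. The covering probability is nondecreasing in
$n$, so
\begin{align*}
f(G)>n>\log_2(cN\log|2G|)-1.
\end{align*}
This proves \eqref{eq:cover}. The cyclic group of order $N$ has
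$|2G|\ge N/2$, and the formula for $f(N)$ follows.

For the final assertion, let $u_i=\Phi_i(0)$ be the proportion of
missing elements after $i$ steps. Choose the largest $i_0$ for which
$\lambda_0=2^{i_0}/N$ is at most $c\log|2G|$. Then $i_0<n$ and
$\lambda_0\to\infty$. By Theorem~\ref{thm:main},
$u_{i_0}\le2e^{-\lambda_0}$ with probability tending to one. By
\eqref{eq:square} and Markov's inequality, with probability at least
$1-1/\lambda_0$ we have
\begin{align*}
u_{i_0+j}\le2^j\lambda_0\,u_{i_0+j-1}^2\qquad(1\le j\le n-i_0).
\end{align*}
When all these bounds hold, iteration gives
\begin{align*}
u_n\le\exp\left\{-2^{n-i_0}\left(\lambda_0-\log2
   -\sum_{j\ge1}2^{-j}\log(2^j\lambda_0)\right)\right\}
=e^{-(1-o(1))\lambda}<\frac1N.
\end{align*}
Since $Nu_n$ is an integer, it must be zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
By Theorem~\ref{thm:uniform} with $\eta=1/3$, the condition
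$\lambda\ge24\varepsilon^{-2}\log N$ suffices in every group of order
$N$. Conversely, $|Z-\lambda|\le\varepsilon\lambda$ forces $Z>0$. Thus
$g_\varepsilon(N)\ge f(N)$, and Corollary~\ref{cor:cover} gives the
lower bound.
\end{proof}

\appendix
\section{Recovering a distribution from its binomial moments}
\label{sec:sieve}

For completeness we prove the version of the Bonferroni inequalities
used above.

\begin{lemma}\label{lem:sieve}
Let $X,X'$ be random variables with values in the nonnegative integers,
and let $K\ge1$. Suppose that $\mu_k=\EE\binom Xk$ and
$\mu'_k=\EE\binom{X'}k$ are finite for $k\le K$. Then
\begin{align*}
\sum_{j\ge0}|\PP(X=j)-\PP(X'=j)|
\le\sum_{k=0}^K2^k|\mu_k-\mu'_k|+2^{K+1}\mu'_K.
\end{align*}
\end{lemma}

\begin{proof}
For $0\le j<K$ and an integer $z\ge0$, consider
\begin{align*}
T_j(z)=\sum_{k=j}^{K-1}(-1)^{k-j}\binom kj\binom zk.
\end{align*}
This is $0$ for $z<j$ and $1$ for $z=j$. For $z>j$,
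\begin{align*}
|T_j(z)|=\binom zj\binom{z-j-1}{K-j-1}
\le\binom zj\binom{z-j}{K-j}=\binom Kj\binom zK.
\end{align*}
Set $T_j=0$ for $j\ge K$. Since $\PP(X\ge K)\le\mu_K$, we obtain
\begin{align*}
\sum_{j\ge0}|\PP(X=j)-\EE T_j(X)|\le2^K\mu_K,
\end{align*}
and the same holds for $X'$ with $\mu'_K$. Finally,
\begin{align*}
\sum_{j\ge0}|\EE T_j(X)-\EE T_j(X')|\le\sum_{k<K}2^k|\mu_k-\mu'_k|.
\end{align*}
Add the three estimates and use $\mu_K\le\mu'_K+|\mu_K-\mu'_K|$.
\end{proof}

\end{document}
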